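\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[matrix,arrow]{xy}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proof}{\noindent {\it Proof\ }: }
\def\endofproof{$\mbox{ }\hfill\Box$\par\vspace{1.8mm}\noindent}

\def\dist{\mathrel{\ooalign{$\longrightarrow$\cr\hfil$\circ$\hfil\cr}}}
\def\:{\colon}
\def\tensor{\otimes}
\def\Q{{\cal Q}}
\def\bbA{\mathbb{A}}
\def\bbB{\mathbb{B}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\Idm{{\sf Idm}}
\def\Map{{\sf Map}}
\def\Cat{{\sf Cat}}
\def\Dist{{\sf Dist}}
\def\TRSCat{{\sf TRSCat}}
\def\TRSDist{{\sf TRSDist}}
\def\Ord{{\sf Ord}}
\def\Idl{{\sf Idl}}
\def\dom{{\sf dom}}
\def\cc{_{\sf cc}}

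\title{Orders and ideals over a base quantaloid: \\ change of base without Cauchy completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}{\small
{\bf Abstract.} Stubbe proved that the orders over a quantaloid $\Q$, defined as Cauchy complete totally regular $\Q$-semicategories, can also be presented as Cauchy complete categories enriched in the split-idempotent completion $\Idm(\Q)$. We give a short proof from the definitions. An $\Idm(\Q)$-category is a $\Q$-semicategory with a unit chosen at each object. One may forget these units, or conversely make one copy of an object for each of its units. Both operations preserve Cauchy completeness, and they yield the required equivalences. The proof uses no Cauchy completion and no splitting of monads, and $\Q$ need not be small.
}\end{quote}

\section{Introduction}

An element $a$ of an ordered sheaf on a locale $\Omega$ is defined over some open part of $\Omega$. When the sheaf is described by its truth values $[a'\leq a]$, this open part can be recorded in two ways. It can be attached to $a$ as a ``type'', which leads to the enriched categories of [Walters, 1981]. Or it can be read off afterwards as $[a\leq a]$, which leads to the semicategories of [Borceux and Cruciani, 1998].

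In [Stubbe, 2004c] both descriptions are extended to a small quantaloid $\Q$. The Cauchy complete totally regular $\Q$-semicategories, called `$\Q$-orders', are the objects of a quantaloid $\Idl(\Q)$ and of a locally ordered category $\Ord(\Q)$. The main results of that paper (Theorems 5.2 and 6.4) are
$$\Ord(\Q)\simeq\Map(\Idl(\Q)),$$
$$\Idl(\Q)\simeq\Dist\cc(\Idm(\Q)),\qquad\Ord(\Q)\simeq\Cat\cc(\Idm(\Q)).$$
The first is immediate from the definitions. The other two are obtained from a chain of four equivalences,
$$\Idl(\Q)\simeq\TRSDist(\Q)\simeq\Dist_{\sf n}(\Idm(\Q))\simeq\Dist(\Idm(\Q))\simeq\Dist\cc(\Idm(\Q)).$$
Its first step requires a theory of Cauchy completion for semicategories. The second gives each object $a$ the type $\bbA(a,a)$, and lands in the `normal' categories, whose endo-hom-arrows are identities. The third splits monads to replace any category by a normal one, and the fourth is the Cauchy completion of categories. Later papers [Stubbe, 2007; Heymans and Stubbe, 2009, 2012] adopt $\Cat\cc(\Idm(\Q))$ as the definition of $\Ord(\Q)$, and we know of no other proof of the comparison.

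Our purpose is to replace this chain by a single forgetful functor. Over a general quantaloid, an object $a$ of a semicategory may have several idempotents that act as a unit for it, and $\bbA(a,a)$ is only the largest. An $\Idm(\Q)$-category is a semicategory with one such unit chosen at each object. Forgetting the choice changes neither hom-arrows nor distributors, and so it preserves Cauchy completeness. In the other direction, giving each object only its largest unit can destroy completeness. We use {\em all} units instead, taking the pairs $(a,e)$ of an object and a unit as new objects. Completeness is then preserved, and nothing remains to be completed or normalized.

The definitions are Stubbe's. Our `units' appear as a condition in [Stubbe, 2004c, 3.2], the calculation in our \ref{absorb} is the one underlying 3.2--3.5 there, and the forgetful functor occurs, for normal categories only, in the proof of 6.1 there. The passage to pairs $(a,e)$ is modelled on the Karoubi envelope, familiar from the theory of semifunctors [Hoofman, 1993] and of semigroups with local units [Lawson, 2011]. What we add is the use of this construction to transfer Cauchy completeness directly. No result of these papers is assumed in the proof.

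\section{Background}\label{background}

This section fixes the definitions, which come from [Stubbe, 2004a, 2004b, 2004c].

\subsection*{Quantaloids and matrices}

In a {\em quantaloid} each hom-set is a complete lattice, and composition preserves suprema in each variable. An arrow $f$ is {\em left adjoint} to $g$ if $1\leq g\circ f$ and $f\circ g\leq 1$; we write $\Map(-)$ for the locally ordered category of left adjoints in a quantaloid. Orders need not be antisymmetric. An {\em equivalence of quantaloids} is a fully faithful, essentially surjective functor preserving suprema. A {\em biequivalence} of locally ordered categories is a 2-functor which is an equivalence on each hom-order and reaches every object up to equivalence.

Fix a quantaloid $\Q$, not necessarily small. The objects of the quantaloid $\Idm(\Q)$ are the idempotents of $\Q$, and its arrows $e\to f$ are the $\Q$-arrows $q$ with $q\circ e=q=f\circ q$. Composites and suprema are those of $\Q$, and $1_e=e$.

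A {\em typed set} is a set $X$ with an object $tx$ of $\Q$ for each $x\in X$. A {\em matrix} $\Phi\:X\dist Y$ is a family of arrows $\Phi(y,x)\:tx\to ty$. Matrices are ordered entrywise, and their product
$$(\Psi\tensor\Phi)(z,x)=\bigvee_{y\in Y}\Psi(z,y)\circ\Phi(y,x)$$
is associative and preserves suprema in each variable.

\subsection*{Enriched structures}

A {\em $\Q$-semicategory} is a typed set $\bbA_0$ with a matrix $\bbA\:\bbA_0\dist\bbA_0$ such that $\bbA\tensor\bbA\leq\bbA$. A {\em semidistributor} $\Phi\:\bbA\dist\bbB$ is a matrix such that $\Phi\tensor\bbA\leq\Phi$ and $\bbB\tensor\Phi\leq\Phi$. Either is {\em regular} when its defining inequalities are equalities. Regular semicategories and regular semidistributors form a quantaloid under $\tensor$, with the matrix $\bbA$ as identity on $\bbA$.

A {\em semifunctor} $F\:\bbA\to\bbB$ is a type-preserving map of objects with $\bbA(a',a)\leq\bbB(Fa',Fa)$. It gives semidistributors $F_*=\bbB(-,F-)$ and $F^*=\bbB(F-,-)$. Suppose that $\bbA$ and $\bbB$ are regular. Then $\bbB\tensor F_*=F_*$ and $F^*\tensor\bbB=F^*$, and $F$ is called {\em regular} if also
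$$F_*\tensor\bbA=F_*\quad\mbox{and}\quad\bbA\tensor F^*=F^*.$$
In that case $F_*$ is left adjoint to $F^*$, because
\begin{equation}\label{adj}
F^*\tensor F_*=\bbB(F-,F-)\geq\bbA\quad\mbox{and}\quad F_*\tensor F^*\leq\bbB.
\end{equation}
If $G\:\bbB\to\bbC$ is regular too, then $(G_*\tensor F_*)(c,a)=(G_*\tensor\bbB)(c,Fa)=\bbC(c,GFa)$. Hence $(GF)_*=G_*\tensor F_*$, dually $(GF)^*=F^*\tensor G^*$, and so $GF$ is regular. With $F\leq F'$ defined by $F_*\leq F'_*$, regular semifunctors thus form a locally ordered category, and $(-)_*$ is a 2-functor.

A {\em $\Q$-category} is a semicategory with $1_{ta}\leq\bbA(a,a)$ for all $a$. Semidistributors and semifunctors between categories are called {\em distributors} and {\em functors}. The unit inequalities make all of these regular, so we obtain a quantaloid $\Dist(\Q)$ and a locally ordered category $\Cat(\Q)$. A category $\bbC$ is {\em Cauchy complete} [Lawvere, 1973] if every left adjoint distributor from a category into $\bbC$ equals $F_*$ for some functor $F$. Such categories span $\Dist\cc(\Q)$ and $\Cat\cc(\Q)$. We shall apply the notions of this paragraph to the base $\Idm(\Q)$.

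\subsection*{Orders and ideals}

For an idempotent $e$ of $\Q$, let $*_e$ be the regular semicategory with one object, of type $\dom(e)$, and with hom-arrow $e$. A regular semicategory $\bbA$ is {\em totally regular} if each of its objects is the value of some regular semifunctor $*_e\to\bbA$. We write $\TRSDist(\Q)$ for the quantaloid of totally regular semicategories and regular semidistributors, and $\TRSCat(\Q)$ for the locally ordered category with the same objects and regular semifunctors.

A {\em $\Q$-order} is a totally regular $\bbB$ which is Cauchy complete in the following sense: every left adjoint $\bbA\dist\bbB$ in $\TRSDist(\Q)$ equals $F_*$ for some regular semifunctor $F\:\bbA\to\bbB$. The $\Q$-orders span full substructures $\Idl(\Q)\subseteq\TRSDist(\Q)$ and $\Ord(\Q)\subseteq\TRSCat(\Q)$.

\section{Units}

\begin{definition}\label{unit}
A {\em unit} at an object $a$ of a $\Q$-semicategory $\bbA$ is an idempotent $e\:ta\to ta$ such that, for all $x\in\bbA_0$,
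$$e\leq\bbA(a,a),\qquad\bbA(x,a)\circ e=\bbA(x,a),\qquad e\circ\bbA(a,x)=\bbA(a,x).$$
\end{definition}
For regular $\bbA$, these are word for word the conditions for $*\mapsto a$ to be a regular semifunctor $*_e\to\bbA$. So a regular semicategory is totally regular exactly when it has a unit at each object. The next lemma says that regularity can be tested with any one unit.

\begin{lemma}\label{absorb}
Let $e$ be a unit at $a$ in a semicategory $\bbA$, and let $\Phi\:\bbA_0\dist Y$ be a matrix with $\Phi\tensor\bbA\leq\Phi$. For each $y\in Y$,
$$(\Phi\tensor\bbA)(y,a)=\Phi(y,a)\iff\Phi(y,a)\circ e=\Phi(y,a).$$
Dually, if $\bbA\tensor\Psi\leq\Psi$, then $(\bbA\tensor\Psi)(a,y)=\Psi(a,y)$ if and only if $e\circ\Psi(a,y)=\Psi(a,y)$.
\end{lemma}
\proof
Precomposition with $e$ fixes every $\bbA(x,a)$, hence also $(\Phi\tensor\bbA)(y,a)$. This gives the implication from left to right. For the converse,
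$$\Phi(y,a)=\Phi(y,a)\circ e\leq\Phi(y,a)\circ\bbA(a,a)\leq(\Phi\tensor\bbA)(y,a)\leq\Phi(y,a).$$
The dual statement follows by reversing all composites.
\endofproof

Let $\bbC$ be an $\Idm(\Q)$-category, and write $e_c$ for the type of an object $c$. Keeping objects and hom-arrows, but giving $c$ the type $\dom(e_c)$, we get a $\Q$-semicategory $|\bbC|$. That the hom-arrows lie in $\Idm(\Q)$ is expressed by the two equations of \ref{unit}, and the unit inequality of $\bbC$ reads $e_c\leq\bbC(c,c)$. Therefore {\em an $\Idm(\Q)$-category is the same thing as a $\Q$-semicategory with a chosen unit $e_c$ at each object $c$}.

\begin{proposition}\label{dictionary}
Let $\bbC$ and $\bbD$ be $\Idm(\Q)$-categories, and $\bbB$ a totally regular $\Q$-semicategory.
\begin{enumerate}
\item $|\bbC|$ is totally regular, and all totally regular $\Q$-semicategories arise in this way.
\item The distributors $\bbC\dist\bbD$ are exactly the regular semidistributors $|\bbC|\dist|\bbD|$.
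\item A semifunctor $F\:|\bbC|\to\bbB$ is regular if and only if $e_c$ is a unit at $Fc$ for every $c$.
\end{enumerate}
\end{proposition}
\proof
(1) The semicategory $|\bbC|$ has a unit at each object, and it is regular by \ref{absorb} with $\Phi=|\bbC|$. Conversely, a totally regular $\bbA$ becomes an $\Idm(\Q)$-category once a unit is chosen at each object.\footnote{There is a canonical choice. If $e$ is a unit at $a$, then $\bbA(x,a)=\bbA(x,a)\circ e\leq\bbA(x,a)\circ\bbA(a,a)\leq\bbA(x,a)$, and dually; so $\bbA(a,a)$ is a unit too. The resulting category is the $\widehat{\bbA}$ of [Stubbe, 2004c].}

(2) A distributor $\bbC\dist\bbD$ is a semidistributor $\Phi\:|\bbC|\dist|\bbD|$ whose entries satisfy $\Phi(d,c)\circ e_c=\Phi(d,c)=e_d\circ\Phi(d,c)$. By \ref{absorb} these equations amount to regularity.

(3) By \ref{absorb}, applied to $F_*$ and $F^*$, regularity of $F$ means that $\bbB(b,Fc)\circ e_c=\bbB(b,Fc)$ and $e_c\circ\bbB(Fc,b)=\bbB(Fc,b)$ for all $b$ and $c$. The remaining condition for a unit, $e_c\leq\bbB(Fc,Fc)$, holds in any case since $e_c\leq\bbC(c,c)$.
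\endofproof

\begin{corollary}\label{forget}
Forgetting the chosen units gives an equivalence of quantaloids
$$|-|\:\Dist(\Idm(\Q))\to\TRSDist(\Q)$$
which is surjective on objects and the identity on matrices. It also gives a 2-functor $|-|\:\Cat(\Idm(\Q))\to\TRSCat(\Q)$ satisfying $|F|_*=F_*$.
\end{corollary}
\proof
Composites, identities and suprema are given by the same formulas on both sides, so the first claim is \ref{dictionary}(1,2). A functor $F$ preserves types, that is, $e_{Fc}=e_c$; so by \ref{dictionary}(3) its object map is a regular semifunctor $|F|$. The matrices $|F|_*$ and $F_*$ have the same entries, and these matrices define the local orders.
\endofproof
In particular a matrix is a left adjoint $\bbC\dist\bbD$ if and only if it is a left adjoint $|\bbC|\dist|\bbD|$.

\section{Cauchy completeness}

\subsection*{Forgetting the units}

\begin{proposition}\label{down}
If $\bbC$ is a Cauchy complete $\Idm(\Q)$-category, then $|\bbC|$ is a $\Q$-order.
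\end{proposition}
\proof
Let $\Phi\:\bbA\dist|\bbC|$ be a left adjoint in $\TRSDist(\Q)$. By \ref{forget} we can write $\bbA=|\bbD|$, and $\Phi$ is a left adjoint distributor $\bbD\dist\bbC$. Thus $\Phi=F_*=|F|_*$ for some functor $F\:\bbD\to\bbC$.
\endofproof

\subsection*{Using all units}

For a totally regular $\bbB$, define an $\Idm(\Q)$-category $\bbB^{\sharp}$ as follows. Its objects are the pairs $(b,e)$ with $b\in\bbB_0$ and $e$ a unit at $b$; they form a set because each $\Q(tb,tb)$ is a set. The type of $(b,e)$ is $e$, and
$$\bbB^{\sharp}\big((b',e'),(b,e)\big)=\bbB(b',b).$$
By \ref{dictionary}(3), the projection $P\:|\bbB^{\sharp}|\to\bbB\:(b,e)\mapsto b$ is a regular semifunctor.

\begin{lemma}\label{projection}
$P_*\:|\bbB^{\sharp}|\dist\bbB$ is an isomorphism in $\TRSDist(\Q)$.
\end{lemma}
\proof
As in (\ref{adj}), $P^*\tensor P_*=\bbB(P-,P-)=|\bbB^{\sharp}|$. Total regularity says that $P$ is surjective, whence $P_*\tensor P^*=\bbB\tensor\bbB=\bbB$.
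\endofproof

\begin{proposition}\label{up}
If $\bbB$ is a $\Q$-order, then $\bbB^{\sharp}$ is a Cauchy complete $\Idm(\Q)$-category.
\end{proposition}
\proof
Let $\Phi\:\bbC\dist\bbB^{\sharp}$ be a left adjoint distributor. The composite $P_*\tensor\Phi\:|\bbC|\dist\bbB$ is a left adjoint, so it equals $F_*$ for a regular semifunctor $F\:|\bbC|\to\bbB$. By \ref{dictionary}(3),
$$Gc=(Fc,e_c)$$
is an object of $\bbB^{\sharp}$. It has the same type as $c$, and $\bbC(c',c)\leq\bbB(Fc',Fc)=\bbB^{\sharp}(Gc',Gc)$. So $G\:\bbC\to\bbB^{\sharp}$ is a functor, with $P\circ|G|=F$. Now $P_*\tensor G_*=F_*=P_*\tensor\Phi$, and cancelling the isomorphism $P_*$ gives $G_*=\Phi$.
\endofproof

\section{Change of base}

We can now conclude.

\begin{theorem}[Stubbe]\label{main}
For any quantaloid $\Q$:
\begin{enumerate}
\item $\Idl(\Q)$ is a quantaloid, $\Ord(\Q)$ is a locally ordered category, and the 2-functor $(-)_*\:\Ord(\Q)\to\Map(\Idl(\Q))$ is a biequivalence;
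\item $|-|\:\Dist\cc(\Idm(\Q))\to\Idl(\Q)$ is an equivalence of quantaloids;
\item $|-|\:\Cat\cc(\Idm(\Q))\to\Ord(\Q)$ is a biequivalence.
\end{enumerate}
\end{theorem}
\proof
(1) The two structures are full in $\TRSDist(\Q)$ and $\TRSCat(\Q)$ respectively. The 2-functor $(-)_*$ is the identity on objects. It preserves and reflects the local order by definition of that order, and it is surjective on arrows by definition of $\Q$-order.

(2) By \ref{down} the equivalence of \ref{forget} restricts to a fully faithful, supremum-preserving functor as stated. Every $\Q$-order $\bbB$ is isomorphic to $|\bbB^{\sharp}|$ by \ref{projection}, and $\bbB^{\sharp}$ is Cauchy complete by \ref{up}.

(3) By \ref{forget} and \ref{down} we have a commutative square
$$\xymatrix@=12mm{
\Cat\cc(\Idm(\Q))\ar[r]^-{(-)_*}\ar[d]_{|-|} & \Map(\Dist\cc(\Idm(\Q)))\ar[d]^{|-|} \\
\Ord(\Q)\ar[r]_-{(-)_*} & \Map(\Idl(\Q)).}$$
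The bottom arrow is a biequivalence by (1), and the top arrow is one for the same three reasons. The right arrow is a biequivalence by (2), since an equivalence of quantaloids preserves and reflects adjunctions. Hence the left arrow is a biequivalence.
\endofproof

\subsection*{Comments}

The following remarks are not needed for \ref{main}.

\medskip\noindent
{\bf (1)} The inverse of the biequivalence in \ref{main}(3) is explicit. For any totally regular $\bbB$, the assignments $G\mapsto P\circ|G|$ and $F\mapsto(c\mapsto(Fc,e_c))$ are mutually inverse. They respect the order because $P_*$ is invertible, so that
$$\Cat(\Idm(\Q))(\bbC,\bbB^{\sharp})\cong\TRSCat(\Q)(|\bbC|,\bbB),$$
naturally in $\bbC$. Thus $(-)^{\sharp}$ is right 2-adjoint to $|-|$. By \ref{down} and \ref{up} this adjunction restricts to the Cauchy complete objects, where its left adjoint is a biequivalence.

\medskip\noindent
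{\bf (2)} Suppose that each identity of $\Q$ is the top element of its hom-lattice, as in a locale. A unit $e$ at $a$ then satisfies $e\leq\bbA(a,a)=\bbA(a,a)\circ e\leq e$, so units are unique. By \ref{dictionary}, the two functors of \ref{forget} are then isomorphisms. For a locale, the descriptions stemming from [Walters, 1981] and from [Borceux and Cruciani, 1998] thus have the same objects, the same morphisms and the same notion of completeness.

\medskip\noindent
{\bf (3)} In general \ref{up} fails if $\bbB^{\sharp}$ is replaced by $\widehat{\bbB}$, which uses only the units $\bbB(b,b)$. Let $\Q$ be the quantale $\{0<1<\top\}$ with identity $1$ and $\top\circ\top=\top$. Let $\bbB$ have two objects $z$ and $b$, with $\bbB(b,b)=\top$ and all other hom-arrows $0$.

To see that $\bbB$ is a $\Q$-order, take a left adjoint $\Phi\:\bbA\dist\bbB$ with right adjoint $\Psi$. Regularity gives $\Phi(z,a)=0=\Psi(a,z)$ and $\Phi(b,a),\Psi(a,b)\in\{0,\top\}$. If one of the last two entries is $0$, then $\bbA(a,a)\leq\Psi(a,b)\circ\Phi(b,a)=0$, so the other is $0$ by \ref{absorb}. Put $Fa=z$ in that case, and $Fa=b$ otherwise. Then $\Phi=\bbB(-,F-)$, $\Psi=\bbB(F-,-)$ and $\bbA\leq\Psi\tensor\Phi=\bbB(F-,F-)$, so $F$ is a regular semifunctor with $F_*=\Phi$.

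However, $1$ is a unit at $b$, so $\bbB(-,b)$ is a left adjoint distributor into $\widehat{\bbB}$ from a category with one object of type $1$. As $\widehat{\bbB}$ has no object of type $1$, it is not Cauchy complete.

\medskip\noindent
{\bf (4)} For small $\Q$, the Cauchy completion of semicategories now follows from that of categories. We quote from [Stubbe, 2004a, section 7] that every category $\bbC$ enriched in a small quantaloid is isomorphic, in the quantaloid of distributors, to a Cauchy complete category $\bbC\cc$. By \ref{forget} and \ref{down}, a totally regular $\bbA=|\bbC|$ is therefore isomorphic in $\TRSDist(\Q)$ to the $\Q$-order $\bbA\cc=|\bbC\cc|$. Hence $\Idl(\Q)\simeq\TRSDist(\Q)$.

This isomorphism is a left adjoint into a $\Q$-order, so it is $k_*$ for a regular semifunctor $k\:\bbA\to\bbA\cc$. For any $\Q$-order $\bbB$, composition with $k_*$ is an order-isomorphism between the left adjoints $\bbA\cc\dist\bbB$ and the left adjoints $\bbA\dist\bbB$. Consequently
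$$-\circ k\:\Ord(\Q)(\bbA\cc,\bbB)\to\TRSCat(\Q)(\bbA,\bbB)$$
is an equivalence of orders, which is the universal property in [Stubbe, 2004c, 4.7].

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{6mm}\setlength{\itemindent}{-6mm}\setlength{\itemsep}{0pt}}\small
\item {[F. Borceux and R. Cruciani, 1998]} Skew $\Omega$-sets coincide with $\Omega$-posets, {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} {\bf 39}, 205--220.
\item {[H. Heymans and I. Stubbe, 2009]} On principally generated $\Q$-modules in general, and skew local homeomorphisms in particular, arXiv:0802.0097.
\item {[H. Heymans and I. Stubbe, 2012]} Grothendieck quantaloids for allegories of enriched categories, arXiv:1206.5975.
\item {[R. Hoofman, 1993]} The theory of semi-functors, {\em Math. Structures Comput. Sci.} {\bf 3}, 93--128.
\item {[M. V. Lawson, 2011]} Morita equivalence of semigroups with local units, {\em J. Pure Appl. Algebra} {\bf 215}, 455--470; arXiv:0904.3848.
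\item {[F. W. Lawvere, 1973]} Metric spaces, generalized logic, and closed categories, {\em Rend. Sem. Mat. Fis. Milano} {\bf 43}, 135--166.
\item {[I. Stubbe, 2004a]} Categorical structures enriched in a quantaloid: categories, distributors and functors, arXiv:math/0409473; {\em Theory Appl. Categ.} {\bf 14} (2005), 1--45.
\item {[I. Stubbe, 2004b]} Categorical structures enriched in a quantaloid: regular presheaves, regular semicategories, arXiv:math/0409475.
\item {[I. Stubbe, 2004c]} Categorical structures enriched in a quantaloid: orders and ideals over a base quantaloid, arXiv:math/0409477. (Statement numbers refer to this version.)
\item {[I. Stubbe, 2007]} $\Q$-modules are $\Q$-suplattices, {\em Theory Appl. Categ.} {\bf 19}; arXiv:0809.4343.
\item {[R. F. C. Walters, 1981]} Sheaves and Cauchy-complete categories, {\em Cahiers Topologie G\'eom. Diff\'erentielle} {\bf 22}, 283--286.
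\end{list}

\end{document}
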